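\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\maxtwo}{max2}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}

\title{Pair Up the Types -- Prove More, Argue Less}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bro Miltersen and Sheffet, and independently Emek {\em et al.}, proved that a revenue-maximizing mixed signaling scheme for a second price auction with known valuations can be found in polynomial time by linear programming. Both proofs {\em merge} signals, and then search for the merged signals under constraints on the order of the bids. We give a simpler proof that only {\em cuts} signals. A one-paragraph greedy argument shows that every signal can be cut, at no loss of revenue, into signals from an explicit list with at most one entry per type and one per pair of types. The resulting linear program has no constraints on bids. The same argument gives the structure of the optimal scheme, in a sharper form, and the lower bound of Bro Miltersen and Sheffet on its revenue.
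\end{abstract}

\section{Introduction}

\paragraph{Background} In the probabilistic single-item auction of Emek {\em et al.}~\cite{EFGT}, an item of one of $m$ types is offered to $n$ bidders. Only the auctioneer sees the type. She announces a signal about it and then holds a second price auction. Choosing the best deterministic, or {\em pure}, signaling scheme is strongly NP-hard~\cite{GNS,EFGT}. The main theorem of Bro Miltersen and Sheffet~\cite{MS} is that the best randomized, or {\em mixed}, scheme is given by a linear program of polynomial size. Their proof also describes an optimal scheme. It has at most $m+\min\{\binom n2,\binom m2\}$ signals. Each signal that does not reveal the type makes the two highest bidders tie, and involves only types on which one of these two has the highest valuation.

\paragraph{Our Results} We prove all of this from one claim. For any two types with different highest bidders, mix the two types in the proportion that makes those bidders tie, and call the result a {\em balanced pair}. The claim is that balanced pairs and fully revealing signals are the only signals ever needed.
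\begin{itemize}
\item {\em We argue less:} The candidate signals and their revenues are read directly off the input, so it only remains to decide how often to send each. This is a linear program with one equation per type and nonnegative variables.
\item {\em We prove more:} The scheme we obtain has the structure found in~\cite{MS}, has at most $m$ signals, and never leaves more than two types possible. Running the proof of the claim a second time gives the revenue guarantee of~\cite{MS}.
\end{itemize}

\paragraph{Discussion of the proof} The proof in~\cite{MS} merges signals to reach an exponential program, reduces this program through a sequence of splitting claims, merges again, and finally rebalances the signals to create ties.

The simplest earlier proof we know is that of Emek, Feldman, Gamzu, Paes Leme and Tennenholtz~\cite{EFGPT}, whose approach is followed in later work~\cite{BBX,BCMRG}. It shows that signals with the same highest and second highest bidder can be merged. It then introduces an unknown signal for each ordered pair of bidders, together with constraints that keep the two bids in order. The designated bidders need not be the top two in a feasible solution, so one must also note that the objective never overstates the revenue. That proof is short too, but it yields only the polynomial running time and a bound of $n(n-1)$ signals. The supports, the ties and the bound of $m$ signals each need a further argument~\cite{EFGPT,MS}.

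Our proof has no merging of different signals, no unknown signals and no order constraints, and its objective is the revenue itself. The structure is built into the list of candidates. The table compares the three programs, not counting nonnegativity constraints. Ours has the fewest constraints, though it has the most variables when $m$ is much larger than $n^2$.
\begin{center}
\begin{tabular}{l|c|c|c}
 & variables & constraints & constraints on bids\\ \hline
Bro Miltersen and Sheffet~\cite{MS} & $O(nm)$ & $O(n^3+m)$ & $O(n^3)$\\
Emek {\em et al.}~\cite{EFGPT} & $O(n^2m)$ & $O(n^2+m)$ & $O(n^2)$\\
This paper & $\le m(m+1)/2$ & $m$ & none
\end{tabular}
\end{center}
Like both earlier proofs, ours uses the fact that linear programs are solvable in polynomial time. It uses no other outside result.

\paragraph{Related Research} Several ingredients are borrowed. The view of signals as bundles is from~\cite{MS}. That paper also bounds revenue by the bid of a bidder who does not win, and it pairs off types greedily when proving its revenue guarantee. Optimizing over posteriors that average to the prior is the standard method of Bayesian persuasion~\cite{KG}, where signals that pool two states are familiar~\cite{RS,KCW}. Closest in method are Anunrojwong, Iyer and Lingenbrink~\cite{AIL}. For one receiver with two actions, they obtain a linear program and a canonical list of signals, each involving one or two states. Our greedy step is the classical way of splitting a mean-zero distribution into two-point mean-zero distributions. What we add is that in a second price auction, however many bidders there are, a single explicit mixture for each pair of types suffices. We have not found this in the literature.

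\paragraph{Organization of Paper} Section~\ref{sec:model} sets up the model and Section~\ref{sec:example} recalls an example. The proof of the main theorem is in Section~\ref{sec:main} and depends only on Section~\ref{sec:model}. Section~\ref{sec:benchmark} proves the revenue guarantee, and Section~\ref{sec:end} closes with remarks and questions.

\section{Preliminaries -- Signals and Bundles}
\label{sec:model}

\subsection{The Auction}
There are $n\ge2$ bidders. The item has type $j\in[m]$ with probability $p_j>0$, and is then worth $v_{i,j}\ge0$ to bidder $i$. These numbers are rational and commonly known. A {\em mixed signaling scheme} has finitely or countably many signals, and sends signal $S$ with probability $\varphi(j,S)$ when the type is $j$. It is {\em pure} if all these probabilities are $0$ or $1$. On hearing $S$, each bidder bids his conditional expected value, and the auctioneer collects the second highest bid.

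Put $\psi_{i,j}=p_jv_{i,j}$, and let $\maxtwo$ denote the second largest entry of a list, counted with multiplicity. By Bayes' rule, bidder $i$ bids $\sum_j\psi_{i,j}\varphi(j,S)/\Pr[S]$. Hence $S$ contributes $\maxtwo_i\sum_j\psi_{i,j}\varphi(j,S)$ to the expected revenue.

\subsection{The Same Auction with Divisible Goods}
Following~\cite{MS}, we regard each type as a divisible good in unit supply. A {\em bundle} is a vector $x\in\mathbb{R}^m_{\ge0}$, and it {\em contains} type $j$ if $x_j>0$. Bidder $i$ values it at $\psi_i\cdot x=\sum_j\psi_{i,j}x_j$, and its revenue is
\[
\rev(x)=\maxtwo_i\ \psi_i\cdot x .
\]
Identify the signal $S$ with the bundle $\varphi(\cdot,S)$. A scheme is then a family of bundles whose sum is the all-ones vector $\one$, and its expected revenue is the sum of their revenues. Note that $\rev(tx)=t\,\rev(x)$ for $t\ge0$.

\section{Earning More from Pairs of Types}
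\label{sec:example}
The example that separates mixed from pure schemes in~\cite{MS,EFGPT} is, in essence, the following. For an even $r\ge2$, take bidders and types $0,1,\dots,r$. Let $\psi_{0,0}=r$, let $\psi_{j,j}=1$ for $j\ge1$, and let all other entries be $0$. Every bundle has $\rev(x)\le x_1+\dots+x_r$, so no scheme earns more than $r$. A mixed scheme attains $r$ by bundling each type $j\ge1$ with a $1/r$ fraction of type $0$. In a pure scheme a bundle earns at most $1$, and earns nothing unless it has two types, so the best pure revenue is $r/2$.

Each bundle of this mixed optimum has two types, in the proportion that makes their highest bidders tie. We now show that such bundles, along with single types, suffice in every instance.

\section{Arguing Less by Cutting Signals}
\label{sec:main}

Let $w(j)$ be the bidder with the highest valuation for type $j$, with ties going to the smallest index. Let $d(i)=\{j:w(j)=i\}$.

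\begin{theorem}
\label{thm:main}
An optimal mixed signaling scheme exists, and one can be computed in polynomial time from a linear program with $m$ equations and at most $m(m+1)/2$ nonnegative variables. The computed scheme has at most $m$ signals. Each of them either reveals the type or leaves exactly two types $j,l$ possible. In the latter case $w(j)$ and $w(l)$ are the two highest bidders, and their bids are equal.
\end{theorem}

\subsection{Notation.}
Say that bidder $h$ is {\em matched} on a bundle $y$ if some other bidder values $y$ at least as much as $h$ does. The only property of the second price rule that we need is
\begin{equation}
\label{eq:matched}
h\text{ is matched on }y\quad\Longrightarrow\quad\rev(y)\ge\psi_h\cdot y .
\end{equation}

\begin{definition}
The {\em singletons} are the unit vectors $e_1,\dots,e_m$. For two types $j,l$ with $i=w(j)$ different from $k=w(l)$, their {\em balanced pair} is
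\[
b_{jl}=b_{lj}=(\psi_{k,l}-\psi_{i,l})\,e_j+(\psi_{i,j}-\psi_{k,j})\,e_l .
\]
Let $L$ be the list of all singletons and balanced pairs.
\end{definition}
Both coefficients are nonnegative, and the tie-breaking rule makes at least one of them positive. Expanding gives $(\psi_i-\psi_k)\cdot b_{jl}=0$, so $i$ and $k$ match each other on $b_{jl}$.

\subsection{Cutting a Bundle.}

\begin{claim}
\label{clm:cut}
Every bundle $x$ is a finite sum of nonnegative multiples of members of $L$ whose revenues add up to at least $\rev(x)$.
\end{claim}
\begin{proof}
Let $i$ and $k$ be the two highest bidders on $x$. As long as what is left of $x$ contains a type $j\in d(i)$ and a type $l\in d(k)$, cut off the largest possible multiple of $b_{jl}$. Each cut uses up $j$ or $l$, so the process stops. At that point there is an $h\in\{i,k\}$ such that no type of $d(h)$ is left. Cut the rest into single types. Bidder $h$ is matched on every piece: on a multiple of $b_{jl}$ by the other one of $i,k$, and on a leftover type $j$ by $w(j)\ne h$. By~\eqref{eq:matched}, the pieces together earn at least $\psi_h\cdot x\ge\rev(x)$.
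\end{proof}

\subsection{The LP.}
We now choose how much of each member of $L$ to sell:
\begin{equation}
\label{eq:lp}
\max\ \sum_{b\in L}t_b\,\rev(b)\qquad\text{subject to}\qquad\sum_{b\in L}t_b\,b=\one,\qquad t\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A feasible $t$ is a scheme, with bundles $t_b\,b$, and the objective is its revenue. Conversely, take any scheme, cut each of its bundles as in Claim~\ref{clm:cut}, and let $t_b$ be the total multiple of $b$ obtained. This is finite because $b\neq0$ and the pieces sum to $\one$. The vector $t$ is feasible and earns at least as much as the scheme. So every optimal solution of~\eqref{eq:lp} is an optimal scheme.

The feasible region is bounded, and it is nonempty since $\sum_je_j=\one$. The coefficients take $O(nm^2)$ arithmetic operations to compute and have polynomial bit length. An optimal vertex therefore exists and can be found in polynomial time~\cite{Sch}. As there are $m$ equations, it has at most $m$ nonzero coordinates. The statement about the bids is Observation~\ref{obs:tie} below.
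\end{proof}

\subsection{An Observation on Ties}
Before solving~\eqref{eq:lp}, discard every balanced pair $b$ with $\rev(b)\le\sum_jb_j\,\rev(e_j)$. Such a pair can be replaced by singletons at no loss, so the proof above is unaffected. The pairs that remain contain exactly two types.

\begin{observation}
\label{obs:tie}
On each remaining pair $b=b_{jl}$, the two highest bidders are $w(j)$ and $w(l)$, and they tie.
\end{observation}
\begin{proof}
Any other bidder $g$ is matched on both $e_j$ and $e_l$. So~\eqref{eq:matched} gives $\psi_g\cdot b\le b_j\,\rev(e_j)+b_l\,\rev(e_l)<\rev(b)$, and $g$ is not among the top two. The tie holds by the definition of $b_{jl}$.
\end{proof}

\section{Cutting Against a Benchmark}
\label{sec:benchmark}
The benchmark of~\cite{MS} is $\B=\min_h\sum_j\max_{i\ne h}\psi_{i,j}$, the optimal welfare after the most important bidder is removed. The proof in~\cite{MS} starts from an optimal scheme and pairs off its singletons. With balanced pairs we can start from the whole supply instead, and use nothing about the optimum.

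\begin{theorem}[\cite{MS}]
The optimal mixed signaling scheme earns at least $\B/2$.
\end{theorem}
\begin{proof}
Start with $\one$. As long as two types $j,l$ with $w(j)\ne w(l)$ are left, cut off the largest possible multiple of $b_{jl}$. When this stops, all remaining types lie in $d(h)$ for one bidder $h$. Sell them separately. Put $u_j=\max_{i\ne h}\psi_{i,j}$. A leftover piece $y$ earns exactly $u\cdot y$. If $y$ is a multiple of $b_{jl}$, then $w(j)$ and $w(l)$ are both matched on it, so
\[
2\,\rev(y)\ \ge\ \psi_{w(j)}\cdot y+\psi_{w(l)}\cdot y\ \ge\ \psi_{w(j),j}\,y_j+\psi_{w(l),l}\,y_l\ \ge\ u\cdot y .
\]
The pieces sum to $\one$, so this scheme earns at least $(u\cdot\one)/2\ge\B/2$.
\end{proof}
As noted in~\cite{EFGPT}, the algorithm of Ghosh {\em et al.}~\cite{GNS} attains this bound even with a pure scheme.

\section{Discussion and Open Questions}
\label{sec:end}
Program~\eqref{eq:lp} is a fractional matching problem on the types, in which an edge may consume its two endpoints at different rates. The bidders matter only in setting these rates and the edge weights. Dadush {\em et al.}~\cite{DKNOV} solve every linear program with at most two nonzero entries per column in strongly polynomial time, so an optimal scheme can be found in strongly polynomial time. This last consequence is not special to our proof, since the program of~\cite{EFGPT} also has that form once its revenue variables are eliminated.

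We end with two questions.
\begin{itemize}
\item If $q$ copies of the item are sold at the $(q+1)$st highest bid, is there a similarly explicit list of signals whose length does not depend on $n$?
\item When the auctioneer has only a prior over valuations, the problem is NP-hard~\cite{EFGPT}. How much revenue is lost there by signals that pool only two types?
\end{itemize}

\begin{thebibliography}{EFGPT14}

\bibitem[AIL24]{AIL}
J.~Anunrojwong, K.~Iyer, and D.~Lingenbrink.
\newblock Persuading risk-conscious agents: A geometric approach.
\newblock {\em Operations Research}, 2024. arXiv:2208.03758.

\bibitem[BBX18]{BBX}
A.~Badanidiyuru, K.~Bhawalkar, and H.~Xu.
\newblock Targeting and signaling in ad auctions.
\newblock In {\em SODA}, 2018. arXiv:1708.00611.

\bibitem[BCMRG22]{BCMRG}
F.~Bacchiocchi, M.~Castiglioni, A.~Marchesi, G.~Romano, and N.~Gatti.
\newblock Public signaling in Bayesian ad auctions.
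\newblock In {\em IJCAI}, 2022. arXiv:2201.09728.

\bibitem[BMS12]{MS}
P.~Bro Miltersen and O.~Sheffet.
\newblock Send mixed signals -- earn more, work less.
\newblock In {\em ACM EC}, 2012. arXiv:1202.1483.

\bibitem[DKNOV24]{DKNOV}
D.~Dadush, Z.~K. Koh, B.~Natura, N.~Olver, and L.~A. V\'egh.
\newblock A strongly polynomial algorithm for linear programs with at most two nonzero entries per row or column.
\newblock In {\em STOC}, pages 1561--1572, 2024.

\bibitem[EFGPT14]{EFGPT}
Y.~Emek, M.~Feldman, I.~Gamzu, R.~Paes Leme, and M.~Tennenholtz.
\newblock Signaling schemes for revenue maximization.
\newblock {\em ACM Transactions on Economics and Computation}, 2(2), 2014. Preliminary version in {\em ACM EC}, 2012. arXiv:1202.1590.

\bibitem[EFGT11]{EFGT}
Y.~Emek, M.~Feldman, I.~Gamzu, and M.~Tennenholtz.
\newblock Revenue maximization in probabilistic single-item auctions via signaling.
\newblock In {\em Seventh Ad Auctions Workshop}, 2011.

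\bibitem[GNS07]{GNS}
A.~Ghosh, H.~Nazerzadeh, and M.~Sundararajan.
\newblock Computing optimal bundles for sponsored search.
\newblock In {\em WINE}, 2007.

\bibitem[KCW23]{KCW}
A.~Kolotilin, R.~Corrao, and A.~Wolitzky.
\newblock Persuasion and matching: Optimal productive transport.
\newblock arXiv:2311.02889, 2023.

\bibitem[KG11]{KG}
E.~Kamenica and M.~Gentzkow.
\newblock Bayesian persuasion.
\newblock {\em American Economic Review}, 101(6):2590--2615, 2011.

\bibitem[RS10]{RS}
L.~Rayo and I.~Segal.
\newblock Optimal information disclosure.
\newblock {\em Journal of Political Economy}, 118(5):949--987, 2010.

\bibitem[Sch86]{Sch}
A.~Schrijver.
\newblock {\em Theory of Linear and Integer Programming}.
\newblock Wiley, 1986.

\end{thebibliography}
\end{document}
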